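\documentclass[leqno,11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Stopping Representations for Penalized BSDEs:\\
Arbitrary Clocks and the Exact Convergence Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liang proved that a penalized backward stochastic differential equation (BSDE) gives the value of optimal stopping at the arrivals of an independent Poisson process. We extend this representation to every nonexplosive point process in every filtration, with a recursive payoff and no convexity of the driver, and we determine exactly when it reduces to a Brownian equation. For renewal arrivals and regular contact with the obstacle, we then find the leading term of the distance to the reflected BSDE. Penalization loses asymptotically twice as much as stopping on a grid of the same frequency. For the American put we also prove that the hedging error has exact order $\lambda^{-3/4}$, as predicted by Howison, Reisinger and Witte.
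\end{abstract}

\section{Introduction}

Reflected backward stochastic differential equations (\emph{reflected BSDEs}) were constructed by El Karoui et al \cite{EK} as limits of \emph{penalized BSDEs}. Liang \cite{Liang} showed that the penalized equation solves a stopping problem of its own, in which the player may act only at Poisson times, and deduced a convergence rate. We strengthen both parts of this result. The Poisson process is replaced by an arbitrary point process, and the bound on the error is replaced by its exact leading term.

Fix a horizon $T$ and a Brownian motion $W$. For terminal data $\xi$, a driver $f$ and a continuous obstacle $S$ with $S_T\le\xi$, the reflected BSDE is
\begin{equation}\label{RBSDE}
Y_t=\xi+\int_t^Tf_s(Y_s,Z_s)ds+K_T-K_t-\int_t^TZ_sdW_s,
\end{equation}
where $Y\ge S$, and $K$ is continuous and nondecreasing with $K_0=0$ and $\int_0^T(Y-S)dK=0$. Its penalized version is
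\begin{equation}\label{PBSDE}
Y^\lambda_t=\xi+\int_t^Tf_s(Y^\lambda_s,Z^\lambda_s)ds+\int_t^T\lambda(S_s-Y^\lambda_s)^+ds-\int_t^TZ^\lambda_sdW_s .
\end{equation}
Put $\widehat S_t=S_t\one_{\{t<T\}}+\xi\one_{\{t=T\}}$. By \cite[Theorem 1.2]{Liang}, $Y^\lambda_t$ is the largest conditional expectation of $\int_t^\tau f_s(Y^\lambda_s,Z^\lambda_s)ds+\widehat S_\tau$, where $\tau$ is either $T$ or an arrival after $t$ of an independent Poisson process of intensity $\lambda$.

Our framework is the following. Let $(\Omega,\F,\mathbb G=\{\G_t\},\Prob)$ satisfy the usual conditions. Let $W$ be a $d$-dimensional martingale with $W_0=0$ and $\langle W^i,W^j\rangle_t=\delta_{ij}t$. It may jump, and it need not generate $\mathbb G$. For a square integrable martingale $M$ write $Z^M=d\langle M,W\rangle/dt$. We denote by $\mathbb S^2$ the c\`adl\`ag adapted processes with square integrable supremum, and by $\mathbb H^2$ the predictable processes in $L^2(dt\otimes d\Prob)$.

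\begin{assumption}\label{A1}\leavevmode
\begin{itemize}
\item $\xi\in L^2(\G_T)$, and $S$ is optional with $\E[\sup_{t\le T}|S_t|^2]<\infty$.
\item $f$ is predictable and uniformly Lipschitz in $(y,z)$, and $f(0,0)\in\mathbb H^2$.
\item For all predictable $y,z,\bar z$ there is a bounded predictable $b$ with $b\cdot\Delta W\ge-1$ and $f(y,z)-f(y,\bar z)=b\cdot(z-\bar z)$, $dt\otimes d\Prob$-a.e.
\end{itemize}
\end{assumption}

The last item is the usual comparison condition, and is automatic if $W$ is continuous. We speak of the \emph{Brownian setting} when $W$ is a $\mathbb G$-Brownian motion and $(\xi,f,S)$ satisfy Assumption \ref{A1} in the augmented filtration $\mathbb F=\{\F_t\}$ of $W$.

A \emph{clock} is a sequence of $\mathbb G$-stopping times $0=T_0<T_1\le T_2\le\cdots$ which tends to infinity and is strictly increasing while finite. We identify it with the counting process $N_t=\#\{n\ge1:T_n\le t,\ T_n<T\}$, whose compensator we call $A$. For a stopping time $\sigma\le T$ let
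$$\mathcal R_\sigma=\big\{\mathbb G\text{-stopping times with values in }\{T_n:\sigma<T_n<T\}\cup\{T\}\big\},$$
and let $\sigma'$ be the smallest element of $\mathcal R_\sigma$. We penalize against the clock itself:
\begin{equation}\label{NBSDE}
Y^N_t=\xi+\int_t^Tf_s(Y^N_s,Z^N_s)ds+\int_{(t,T]}(S_s-Y^N_s)^+dN_s-(M_T-M_t).
\end{equation}
A solution consists of $Y^N\in\mathbb S^2$ and a square integrable martingale $M$ with $M_0=0$, and $Z^N$ stands for $Z^M$. Finally, for $\eta\in L^2(\G_\tau)$, let $\mathcal E_{\sigma,\tau}[\eta]$ be the value at $\sigma$ of the unpenalized BSDE on $[0,\tau]$ with driver $f$ and terminal data $\eta$.

\begin{theorem}\label{T1}
Let Assumption \ref{A1} hold and let $N$ be any clock.
\begin{enumerate}
\item[(i)] Equation (\ref{NBSDE}) has a unique solution. For every stopping time $\sigma\le T$,
\begin{equation}\label{rep}
Y^N_\sigma=\esssup_{\tau\in\mathcal R_\sigma}\mathcal E_{\sigma,\tau}[\widehat S_\tau]
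=\esssup_{\tau\in\mathcal R_\sigma}\E\Big[\int_\sigma^\tau f_s(Y^N_s,Z^N_s)ds+\widehat S_\tau\,\Big|\,\G_\sigma\Big].
\end{equation}
Both suprema are attained at $\tau^N_\sigma=\inf\{T_n\in(\sigma,T):Y^N_{T_n}\le S_{T_n}\}\wedge T$.
\item[(ii)] In the Brownian setting, if $A$ is $\mathbb F$-adapted, then $(Y^N,Z^N)$ is the unique $\mathbb F$-adapted solution in $\mathbb S^2\times\mathbb H^2$ of
\begin{equation}\label{ABSDE}
y_t=\xi+\int_t^Tf_s(y_s,z_s)ds+\int_{(t,T]}(S_s-y_s)^+dA_s-\int_t^Tz_sdW_s .
\end{equation}
Every finite, c\`adl\`ag, nondecreasing, $\mathbb F$-adapted $A$ with $A_0=\Delta A_T=0$ and $\Delta A\le1$ is the compensator of a clock on an extension of the probability space.
\item[(iii)] Conversely, let $W$ be a Brownian motion and take $f=0$, $S_t=-t$, $\xi=-T$. If $Y^N$ is $\mathbb F$-adapted, then so is $A$. If $Y^N=Y^\lambda$, then $N$ is a Poisson process of intensity $\lambda$ on $[0,T]$, independent of $W$.
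\end{enumerate}
\end{theorem}

Liang's theorem is the second representation in (\ref{rep}), in the case $A_t=\lambda t$ of (ii). The first representation does not involve the solution it describes. The clock may depend on $W$ and on its own past, it may have predictable arrivals, and $N_T$ need not be integrable. Part (iii) shows that the condition on $A$ in (ii) cannot be weakened.

We turn to the distance between (\ref{NBSDE}) and (\ref{RBSDE}). The next assumption allows convex kinks in the obstacle.

\begin{assumption}\label{A2}
We are in the Brownian setting, $S_T\le\xi$, and
$$dS_t=-\big(f_t(S_t,Z^S_t)+g_t\big)dt+dC_t+Z^S_tdW_t .$$
Here $Z^S\in\mathbb H^2$, $C$ and $g$ are $\mathbb F$-predictable, $C$ is continuous and nondecreasing with $C_0=0$ and $C_T\in L^2$, $g\ge0$, and $\bar g=\sup_{t\le T}g_t$ has moments of all orders.
\end{assumption}

Then $dK_t=k_tdt$ (Lemma \ref{Lerr}). Put $U=Y-S$ and $\tau^*=\inf\{t:U_t=0\}\wedge T$. We ask that $Y$ first meet the obstacle at a regular point of a $C^1$ free boundary.

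\begin{assumption}\label{A3}
The driver is $C^1$ in $(y,z)$, and $Y_0>S_0$. There are a finite-dimensional It\^o process $dX_t=\mu_tdt+\Sigma_tdW_t$, with $\mu,\Sigma$ continuous and $\mathbb F$-adapted, and a Borel function $\Phi$ such that, a.s. on $\{\tau^*<T\}$:
\begin{itemize}
\item $\Phi$ is $C^1$ near $X_{\tau^*}$, $\Phi(X_{\tau^*})=0$, $v:=\Sigma_{\tau^*}^\top\nabla\Phi(X_{\tau^*})\ne0$, and $g_{\tau^*}>0$;
\item with $\rho_t=\Phi(X_t)/|v|$, as $t\to\tau^*$ from either side,
\begin{equation}\label{contact}
U_t=(g_{\tau^*}+o(1))(\rho_t^+)^2,\qquad k_t=(g_{\tau^*}+o(1))\one_{\{\rho_t\le0\}}.
\end{equation}
\end{itemize}
\end{assumption}

This condition is local and pathwise, and $X$ need not be Markov. Let $\Gamma$ be the adjoint process of (\ref{RBSDE}):
$$d\Gamma_t=\Gamma_t\big(\partial_yf_t(Y_t,Z_t)dt+\partial_zf_t(Y_t,Z_t)dW_t\big),\qquad\Gamma_0=1.$$

\begin{theorem}\label{T2}
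Let Assumptions \ref{A2} and \ref{A3} hold. Let $\zeta,\zeta_1,\zeta_2,\dots$ be positive, i.i.d. and independent of $W$, with $\E\zeta=1$ and $\E\zeta^{1+q}<\infty$ for some $q>1$. Take $T_n=(\zeta_1+\dots+\zeta_n)/\lambda$, and let $\mathbb G$ be generated by $W$ and these arrivals. Then
\begin{equation}\label{limit}
\lim_{\lambda\uparrow\infty}\lambda\,(Y_0-Y^N_0)=\frac{\E\zeta^2}{4}\,\mathcal C,\qquad
\mathcal C:=\E\big[\Gamma_{\tau^*}\,g_{\tau^*}\one_{\{\tau^*<T\}}\big].
\end{equation}
In particular, the penalized BSDE (\ref{PBSDE}) satisfies $Y_0-Y_0^\lambda=\mathcal C/(2\lambda)+o(1/\lambda)$.
\end{theorem}

The clock enters (\ref{limit}) only through $\E\zeta^2$. Among these clocks the grid $\zeta=1$ is therefore asymptotically the best, and the Poisson clock costs twice as much. The theorem also justifies extrapolation: $2Y_0^{2\lambda}-Y_0^\lambda=Y_0+o(1/\lambda)$.

Stopping at Poisson times goes back to Dupuis and Wang \cite{DW02}, and Menaldi and Robin \cite{MR} treated renewal times for Markov processes. The closest result to Theorem \ref{T1} is that of Liang, Wei, Wu and Xu \cite{LWWX}. They prove the recursive representation for a Poisson clock in the Brownian--Poisson filtration, with a convex or concave driver. Their setting is obtained here by taking the normalized compensated Poisson process as a component of $W$, and convexity is not needed. For a deterministic grid, (\ref{NBSDE}) is the discretely reflected BSDE studied in \cite{BC}. Dynamic programming along a sequence of stopping times under nonlinear evaluations is developed by Grigorova, Quenez and Yuan \cite{GQY}. Theorem \ref{T1} adds to it the equation in continuous time, its Brownian reduction and the converse. Li, Liu and Rutkowski \cite{LLR} study penalization against a continuous $A$, and leave discontinuous $A$ to later work.

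As for rates, \cite[Section 3]{Liang} bounds the mean \emph{square} error by a multiple of $1/\lambda$ in a Markovian model. Gobet and Wang \cite{GW} obtain order $1/2$ without the Markov property, and order $1$ for $Y$ when $k$ is bounded; see \cite{JLZ} for quadratic drivers. These are upper bounds. The rigorous leading coefficients that we know of concern one-dimensional perpetual problems \cite{DW02,DW05}. The constant for a grid in \cite{DW05}, which the simulations there put at $0.589-0.582^2\approx0.250$, agrees with (\ref{limit}). For the finite-horizon put, leading terms were derived formally, by matched expansions, by Howison \cite{H} for a grid and by Howison, Reisinger and Witte \cite{HRW} for penalization. The latter also predict order $3/4$ for the $H^1$ error and prove order $1/2$.

Section \ref{S2} proves Theorem \ref{T1}. Section \ref{S3} uses it to prove Theorem \ref{T2}, and Section \ref{S4} estimates the hedging error. Section \ref{S5} verifies all the assumptions for the American put and shows that the order $3/4$ is exact. Section \ref{S6} concludes.

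\section{Proof of Theorem \ref{T1}}\label{S2}

Write $K^N_t=\int_{(0,t]}(S-Y^N)^+dN$. At an arrival $T_n<T$, the variable $Y^N_{T_n}$ is the value of declining to stop, and
\begin{equation}\label{jump}
Y^N_{T_n}+\Delta K^N_{T_n}=S_{T_n}\vee Y^N_{T_n}.
\end{equation}
The right side is a $1$-Lipschitz function of $Y^N_{T_n}$. For this reason our estimates do not depend on the number of arrivals.

\subsection{Solution in the Linear Case}

\begin{lemma}\label{Llin}
If $f_s(y,z)=f_s$, then (\ref{NBSDE}) has a solution.
\end{lemma}

\begin{proof}
Adding $\int_0^\cdot f_sds$ to $Y^N$ and $\widehat S$, we may assume $f=0$. For $n\ge1$ put $\mathcal H_n=\G_{T_n\wedge T}$ and $G_n=\widehat S_{T_n\wedge T}$, and let $G^*=\sup_t|\widehat S_t|$. The Snell envelope $V$ of $G$ in the filtration $(\mathcal H_n)$ satisfies \cite[Chapter VI]{Neveu}
$$V_n=G_n\vee Q_n,\qquad Q_n:=\E[V_{n+1}|\mathcal H_n],\qquad |V_n|\le\E[G^*|\mathcal H_n].$$
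On $\{T_n\ge T\}$ we have $V_n=Q_n=\xi$, so $V_n\to\xi$ a.s. and in $L^1$. With $\alpha_n=V_n-Q_n=(G_n-Q_n)^+$, telescoping gives
\begin{equation}\label{tele}
\E\Big[\sum_{j\ge n}\alpha_j\Big|\mathcal H_n\Big]=V_n-\E[\xi|\mathcal H_n]\le2\E[G^*|\mathcal H_n].
\end{equation}
The partial sums $\Lambda_l=\sum_{n\le l}\alpha_n$ lie in $L^2$, and the usual energy argument gives
$$\E\Lambda_l^2\le2\sum_{n\le l}\E\Big[\alpha_n\sum_{j\ge n}\alpha_j\Big]\le4\E[\Lambda_lG^*].$$
Hence $\|\Lambda_\infty\|_2\le4\|G^*\|_2$. Define $H_t=\sum_{n\ge1}\alpha_n\one_{\{T_n\le t\}}$ and $y_t=\E[\xi+H_T|\G_t]-H_t$. By (\ref{tele}) at $n+1$, we have $y_{T_n}=Q_n$ on $\{T_n<T\}$. Thus $dH=(S-y)^+dN$, and $y$ solves (\ref{NBSDE}).
\end{proof}

\subsection{Representation in the Nonlinear Case}\label{S22}

We use two forms of It\^o's formula throughout the paper.

\begin{lemma}\label{Lito}
Let $D\in\mathbb S^2$ satisfy $dD=-Fdt-dH+dm$. Here $F\in\mathbb H^2$, $m$ is a square integrable martingale, and $H$ is c\`adl\`ag and adapted with total variation in $L^2$ and continuous part $H^c$.
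\begin{enumerate}
\item[(a)] Let $\sigma\le\tau\le T$ be stopping times. Suppose that $F=aD+b\cdot Z^m$ a.e. on $(\sigma,\tau]$, where $a,b$ are bounded and predictable and $b\cdot\Delta W\ge-1$. Let $\Gamma_{\sigma,\cdot}\ge0$ be the stochastic exponential of $\int_\sigma^\cdot(a\,ds+b\,dW)$. Then
$$D_\sigma=\E\Big[\Gamma_{\sigma,\tau}D_\tau+\int_{(\sigma,\tau]}\Gamma_{\sigma,s}dH_s\Big|\G_\sigma\Big].$$
\item[(b)] If $D_T=0$ and $|D+\Delta H|\le|D|$, then for $\gamma>0$,
$$\E\int_0^Te^{\gamma t}\big(\gamma D_t^2+|Z^m_t|^2\big)dt\le2\E\int_0^Te^{\gamma t}D_t(F_tdt+dH^c_t).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The compensator of $[W,m]$ is $\int Z^mdt$. So, by the product rule, $\Gamma_{\sigma,t}D_t+\int_{(\sigma,t]}\Gamma_{\sigma,s}dH_s$ is a local martingale on $[\sigma,\tau]$. Its supremum is integrable, because $\sup_t\Gamma_{\sigma,t}\in L^2$.

(b) Since $D_-+\Delta m=D+\Delta H$, It\^o's formula reads
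$$d(D^2)=-2D(Fdt+dH^c)+2D_-dm+d[m]+\big(D^2-(D+\Delta H)^2\big),$$
where the last term is summed over the jumps of $H$ and is nonnegative. The integral $\int e^{\gamma t}D_-dm$ is a martingale by the Burkholder--Davis--Gundy inequality, and $d\langle m\rangle\ge|Z^m|^2dt$. Apply the product rule to $e^{\gamma t}D_t^2$ and take expectations.
\end{proof}

Consider two solutions of (\ref{NBSDE}) with drivers $f^1,f^2\in\mathbb H^2$ that do not depend on $(y,z)$. By (\ref{jump}), Lemma \ref{Lito}(b) applies to their difference $(\delta Y,\delta Z)$, with $H^c=0$. It gives
$$\E\int_0^Te^{\gamma t}\Big(\frac\gamma2|\delta Y_t|^2+|\delta Z_t|^2\Big)dt\le\frac2\gamma\,\E\int_0^Te^{\gamma t}|f^1_t-f^2_t|^2dt .$$
So the solution in Lemma \ref{Llin} is unique. Let $\mathcal I$ send $(y,z)\in\mathbb H^2\times\mathbb H^2$ to the solution with driver $f_s(y_s,z_s)$. For large $\gamma$ the same estimate makes $\mathcal I$ a contraction in the weighted norm. This proves existence and uniqueness for (\ref{NBSDE}).

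Now fix $\tau\in\mathcal R_\sigma$ and apply Lemma \ref{Lito}(a) to $Y^N-\mathcal E_{\cdot,\tau}[\widehat S_\tau]$, with $H=K^N$. Assumption \ref{A1} provides $a$ and $b$. We get
$$Y^N_\sigma-\mathcal E_{\sigma,\tau}[\widehat S_\tau]
=\E\Big[\Gamma_{\sigma,\tau}\big(Y^N_\tau+\Delta K^N_\tau-\widehat S_\tau\big)+\int_{(\sigma,\tau)}\Gamma_{\sigma,s}dK^N_s\Big|\G_\sigma\Big].$$
By (\ref{jump}) both terms are nonnegative, and both vanish for $\tau=\tau^N_\sigma$. This proves the first representation in (\ref{rep}) and the optimality of $\tau^N_\sigma$. The second follows by applying the first to the driver $f_s(Y^N_s,Z^N_s)$, which has the same solution. Part (i) is proved.

\subsection{Reduction to the Brownian Filtration}

We use two standard facts about the Brownian setting. Every $\mathbb F$-optional process is predictable. Every $\mathbb F$-martingale is an integral of $W$, and is therefore also a $\mathbb G$-martingale.

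\begin{proof}[Proof of (ii)]
Suppose first that $f=0$. Let $y\in\mathbb S^2$ be $\mathbb F$-adapted, so that $J=(S-y)^+$ is predictable. If either $\int JdN$ or $\int JdA$ has terminal value in $L^2$, then $\E\int J^2dN=\E\int J^2dA<\infty$, because $\sup J\in L^2$. In that case $\int Jd(N-A)$ is a square integrable martingale of finite variation, and so is orthogonal to $W$. Adding or subtracting it shows that $y$ solves (\ref{NBSDE}) if and only if it solves (\ref{ABSDE}), with $z=Z^N$. By uniqueness in (i), it remains to show that $Y^N$ is $\mathbb F$-adapted.

If $A$ is bounded, we solve (\ref{ABSDE}) directly. Put $y^0=0$ and
$$y^{j+1}_t=\E\Big[\xi+\int_{(t,T]}(S_s-y^j_s)^+dA_s\Big|\F_t\Big].$$
Whatever the jumps of $A$, we have $\int_{(t,T]}(A_T-A_s)^jdA_s\le(A_T-A_t)^{j+1}/(j+1)$. Induction and optional projection then give, at all $\mathbb F$-stopping times $\sigma$,
$$|y^{j+1}_\sigma-y^j_\sigma|\le\frac1{j!}\E\Big[\sup_t|y^1_t|\,(A_T-A_\sigma)^j\Big|\F_\sigma\Big].$$
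By Doob's inequality, $y^j$ converges in $\mathbb S^2$ to a solution of (\ref{ABSDE}), which must be $Y^N$.

For general $A$ let $\varrho_n=\inf\{t:A_t\ge n\}$. The clock $N^n=N_{\cdot\wedge\varrho_n}$ has a bounded $\mathbb F$-adapted compensator, so $Y^{N^n}$ is $\mathbb F$-adapted. Replacing $\tau$ by $T$ on $\{\tau>\varrho_n\}$ in (\ref{rep}) gives
$$0\le Y^N_t-Y^{N^n}_t\le2\E[G^*\one_{\{\varrho_n<T\}}|\G_t]\longrightarrow0 .$$
This settles the case $f=0$, and hence that of a driver independent of $(y,z)$. The contraction $\mathcal I$ therefore preserves the closed subspace of $\mathbb F$-predictable pairs, and its fixed point solves (\ref{ABSDE}). Any solution of (\ref{ABSDE}) is a fixed point of $\mathcal I$, which gives uniqueness.

To realize a given $A$ we use Cox's construction. Enumerate the jumps of $A$ by $\mathbb F$-stopping times $\sigma_j$ with disjoint graphs. Take a unit Poisson process $\Pi$ and uniform variables $u_j$ on $[0,1]$, independent of each other and of $W$. Set
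$$N_t=\Pi(A^c_t)+\sum_j\one_{\{\sigma_j\le t,\ u_j\le\Delta A_{\sigma_j}\}},$$
and let $\mathbb G$ be generated by $(W,N)$. As $N$ is adapted to $\F_t\vee\sigma(\Pi,(u_j))$, the process $W$ remains a Brownian motion. Given $W$, the process $N$ has unit jumps, independent increments and mean $A$. Hence it is a clock, and $N-A$ stopped at $\varrho_n$ is a martingale.
\end{proof}

\begin{proof}[Proof of (iii)]
For these data, (\ref{rep}) gives $Y^N_\sigma=-\E[\sigma'|\G_\sigma]$. So $J=S-Y^N$ satisfies $J_\sigma>0$ on $\{\sigma<T\}$ for every stopping time $\sigma$. By the section theorem, a.s. $J>0$ on $[0,T)$.

If $Y^N$ is $\mathbb F$-adapted, then $J$ is predictable, and $I=\int JdA$ is the increasing process in the $\mathbb G$-Doob--Meyer decomposition of the bounded supermartingale $Y^N$. The decomposition of $Y^N$ in $\mathbb F$ is also one in $\mathbb G$. By uniqueness, $I$ is $\mathbb F$-adapted, and so is $A=\int\one_{[0,T)}J^{-1}dI$.

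If $Y^N=Y^\lambda$, then (\ref{PBSDE}) gives $dI=\lambda Jdt$, so $A_t=\lambda t$. A counting process with this compensator is Poisson, and is independent of every Brownian motion of the same filtration \cite[Theorem II.6.3]{IW}.
\end{proof}

\section{Application I: Exact Convergence Rate}\label{S3}

We prove Theorem \ref{T2} in three stages. The representation first gives a recursion for the error $D=Y-Y^N$. We then solve a model recursion for a random walk. Finally we show that, near $\tau^*$ and on the time scale $1/\lambda$, the first recursion is close to the second.

Assumption \ref{A2} holds throughout. Constants $c$ do not depend on $\lambda$.

\subsection{Equation for the Error}

Write $f(Y,Z)-f(Y^N,Z^N)=a^ND+b^N\cdot(Z-Z^N)$, with $a^N,b^N$ predictable and bounded by the Lipschitz constant. When $f$ is $C^1$, we take them to be the averages of $\partial_yf$ and $\partial_zf$ over the segment from $(Y^N_-,Z^N)$ to $(Y,Z)$. Let $\Gamma^N_{s,t}$ be the corresponding exponential and $\Gamma^N_t=\Gamma^N_{0,t}$. All conditional moments of $\sup_t\Gamma^N_{\sigma,t}$ given $\G_\sigma$ are bounded by constants.

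\begin{lemma}\label{Lerr}
We have $dK=k\,dt$ with $0\le k\le g\one_{\{U=0\}}$. For any clock, $D\ge0$, and for any stopping time $\sigma\le T$,
\begin{align}
D_\sigma&=\E\Big[\int_\sigma^{\sigma'}\Gamma^N_{\sigma,s}k_sds+\Gamma^N_{\sigma,\sigma'}(U\wedge D)_{\sigma'}\Big|\G_\sigma\Big],\label{rec}\\
D_\sigma&\le\E\big[\Xi\,\bar g\,(\tau'-\tau)\big|\G_\sigma\big].\label{upper}
\end{align}
Here $\tau=\inf\{s\ge\sigma:U_s=0\}\wedge T$, and $\Xi\ge0$ satisfies $\E[\Xi^p|\G_\sigma]\le c_p$ for all $p\ge1$.
\end{lemma}

\begin{proof}
The first claim is proved as in \cite[Section 4]{EK}. As $U\ge0$, Tanaka's formula shows that $\int\one_{\{U=0\}}dU$ is nondecreasing. Hence $Z=Z^S$ a.e. on $\{U=0\}$, the drivers cancel there, and $dK\le\one_{\{U=0\}}(g\,dt-dC)$.

Apply Lemma \ref{Lito}(a) to $D$, with $H=K-K^N$. By (\ref{jump}), $D-\Delta K^N=U\wedge D$ at arrivals before $T$, and both sides vanish at $T$. On $[\sigma,\tau^N_\sigma]$ the lemma gives $D_\sigma\ge0$. Indeed, $K^N$ does not move inside this interval, and at its end $U\wedge D$ equals $U$ or $0$. On $[\sigma,\sigma']$ it gives (\ref{rec}). On $[\sigma,\tau]$, where $K$ is constant, it gives
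$$D_\sigma\le\E\big[\Gamma^N_{\sigma,\tau}(S_\tau-Y^N_\tau)\one_{\{\tau<T\}}\big|\G_\sigma\big].$$
Finally apply the lemma to $S-Y^N$ on $[\tau,\tau']$, with $H=\int g\,dt-C-K^N$ and another exponential $\widetilde\Gamma$. Since $S-Y^N-\Delta K^N\le0$ at $\tau'$,
$$S_\tau-Y^N_\tau\le\E\Big[\int_\tau^{\tau'}\widetilde\Gamma_{\tau,s}g_sds\Big|\G_\tau\Big].$$
This proves (\ref{upper}) with $\Xi=\Gamma^N_{\sigma,\tau}\sup_s\widetilde\Gamma_{\tau,s}$.
\end{proof}

For the rest of the section the hypotheses of Theorem \ref{T2} hold. Lorden's inequality \cite{Lorden} states that the overshoot of $\zeta_1+\dots+\zeta_n$ over any fixed nonnegative level has $q$th moment at most $\frac{q+2}{q+1}\E\zeta^{q+1}$. Conditioning on $W$, we obtain for every $\mathbb F$-stopping time $\theta\le T$
\begin{equation}\label{lorden}
\big\|\lambda(\min\{T_n:T_n>\theta\}-\theta)\big\|_q\le c .
\end{equation}

\begin{lemma}\label{Lbound}
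Let $2/p+1/q=1$. There is $c_0\ge1$ such that the continuous process
$$\Theta_t=c_0\,\E[\bar g^{\,p}\one_{\{\tau^*<T\}}|\F_t]^{1/p}$$
satisfies $\lambda D_{T_n}\le\Theta_{T_n}$ on $\{T_n<T\}$, for all $n$ and $\lambda$. The variable $\Theta^*=\sup_t\Theta_t$ has all moments. Moreover, $\sup_t|\Gamma^N_t-\Gamma_t|\to0$ in probability as $\lambda\uparrow\infty$.
\end{lemma}

\begin{proof}
Take $\sigma=T_n\wedge T$ in (\ref{upper}). The $\sigma$-field generated by $W,\zeta_1,\dots,\zeta_n$ contains $\G_\sigma$ and determines $\tau$. Lorden's inequality for $\zeta_{n+1},\zeta_{n+2},\dots$ therefore gives $\E[(\lambda(\tau'-\tau))^q|\G_\sigma]\le c$. Also $\tau'-\tau=0$ unless $\tau^*<T$. The first claim follows from H\"older's inequality, and the second from Doob's.

Next, (\ref{upper}) with $\sigma=t$ and (\ref{lorden}) give $\|D_t\|_{q'}\le c/\lambda$ for $1<q'<q$. Lemma \ref{Lito}(b) applies to $D$, since $0\le U\wedge D\le D$. For large $\gamma$ it yields
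$$\E\int_0^T(D_t^2+|Z_t-Z^N_t|^2)dt\le c\,\E\int_0^TD_tk_tdt\le c/\lambda .$$
So $(a^N,b^N)\to(\partial_yf,\partial_zf)(Y,Z)$ boundedly in $dt\otimes d\Prob$-measure, which proves the last claim.
\end{proof}

\subsection{A Stopping Problem for a Random Walk}

Under $\E_x$, let $B$ be a real Brownian motion started at $x$ and independent of $\zeta$. Problems like the next one, and the threshold $x_*$ below, are familiar from boundary corrections in sequential analysis \cite{Chernoff,Hogan,LYA}. Computing ladder moments by the Wiener--Hopf method is also classical; see \cite{Siegmund}.

\begin{lemma}\label{Lwalk}
There is a bounded continuous $\psi\ge0$, vanishing on $(-\infty,0]$, such that
\begin{equation}\label{model}
\psi(x)=\min\Big\{(x^+)^2,\ \E_x\Big[\int_0^\zeta\one_{\{B_s\le0\}}ds+\psi(B_\zeta)\Big]\Big\},\qquad
\lim_{x\uparrow\infty}\psi(x)=\frac{\E\zeta^2}{4}.
\end{equation}
\end{lemma}

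\begin{proof}
Write $\mathcal P\phi(x)=\E_x\phi(B_\zeta)$. By It\^o's formula, $\E_x\int_0^\zeta\one_{\{B_s\le0\}}ds=\E_x(B_\zeta^-)^2-(x^-)^2$. For $\phi=\psi+(x^-)^2$ the equation thus becomes
\begin{equation}\label{phi}
\phi=\min\{x^2,\mathcal P\phi\}.
\end{equation}

The walk with transition operator $\mathcal P$ has symmetric steps with a density and variance $1$. Its ladder height $\chi>0$ has a density and a finite mean, and the Wiener--Hopf factorization reads $1-\E e^{-u^2\zeta/2}=|1-\E e^{iu\chi}|^2$; see \cite[XVIII.3 and XVIII.5]{Feller}. Let $O\ge0$ have density $\Prob(\chi>\cdot)/\E\chi$. Then $1-\E e^{iu\chi}=-iu\,\E\chi\,\E e^{iuO}$, so
$$(\E\chi)^2\,|\E e^{iuO}|^2=\frac12-\frac{\E\zeta^2}{8}u^2+o(u^2).$$
Hence $(\E\chi)^2=1/2$, and the difference of two independent copies of $O$ has variance $\E\zeta^2/2$. Therefore
\begin{equation}\label{var}
\operatorname{Var}O=\E\zeta^2/4 .
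\end{equation}
In particular $\E\chi^3<\infty$. Put $x_*=\E O=\E\chi^2/(2\E\chi)>0$.

Let $\phi(x)$ be the expected square of the first position in $(-\infty,x_*]$ of the walk started at $x$. This position is a descending ladder point $x-\chi_1-\dots-\chi_n$, $n\ge0$, and the number of ladder steps has finite mean. Since $\E(y-\chi)^2-y^2=-2\E\chi\,(y-x_*)$, summing over these steps gives
$$\phi(x)=x^2-w(x),\qquad w(x)=2\E\chi\sum_{n\ge0}\E(x-x_*-\chi_1-\dots-\chi_n)^+ .$$
The function $w$ is nonnegative, nondecreasing and continuous, and vanishes on $(-\infty,x_*]$. For $x>x_*$, the Markov property gives $\mathcal P\phi=\phi\le x^2$, and so $\mathcal Pw=1+w$. For $x\le x_*$, monotonicity gives $\mathcal Pw(x)\le\lim_{y\downarrow x_*}\mathcal Pw(y)=1$, and so $\mathcal P\phi=x^2+1-\mathcal Pw\ge x^2=\phi$. This proves (\ref{phi}).

For $y>0$, $\phi(x_*+y)$ is the convolution at $y$ of the renewal measure of $\chi$ with
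$$z(u)=\E[(x_*+u-\chi)^2\one_{\{\chi\ge u\}}],\qquad u\ge0.$$
This function is continuous. It is bounded by $2x_*^2\Prob(\chi\ge u)+2\E((\chi-u)^+)^2$, which is nonincreasing and integrable. The key renewal theorem \cite[XI.1]{Feller} therefore gives
$$\phi(+\infty)=\frac1{\E\chi}\int_0^\infty z(u)du=\E(x_*-O)^2=\operatorname{Var}O .$$
By (\ref{var}), $\psi=\phi-(x^-)^2$ has all the stated properties.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

After time $T$ we keep $U,D,\Theta,\Gamma^N$ constant and set $k=0$. Let $\Omega^*=\{\tau^*<T\}$ and $\kappa=g_{\tau^*}\one_{\Omega^*}$. Let $\mathbf n$ be $v/|v|$ on $\Omega^*$ and a fixed unit vector elsewhere. Fix $R\ge1$ and define the $\mathbb F$-stopping time
$$\theta=\theta_\lambda=\inf\{t:\lambda U_t\le R(1+\Theta_t)\}\wedge T .$$
Then $\theta\uparrow\tau^*$ as $\lambda\uparrow\infty$. As $U_0>0$, we may assume $\theta>0$, so that $\lambda U_\theta=R(1+\Theta_\theta)$ on $\{\theta<T\}$.

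Put $\kappa_\lambda=\E[\kappa|\F_\theta]$, and note that $\kappa_\lambda\le\Theta_\theta$. Let $\mathbf n_\lambda$ be $\E[\mathbf n|\F_\theta]$ scaled to unit length, or a fixed unit vector if it is zero. Brownian martingales are continuous, so $\kappa_\lambda\to\kappa$ and $\mathbf n_\lambda\to\mathbf n$ a.s. Define the Brownian motion
$$B_s=B_0+\sqrt\lambda\,\mathbf n_\lambda\cdot(W_{\theta+s/\lambda}-W_\theta),\qquad B_0=\big(R(1+\Theta_\theta)/\kappa_\lambda\big)^{1/2},$$
with $B_0=\sqrt R$ if $\kappa_\lambda=0$. In all cases $B_0\ge\sqrt R$.

\medskip
\emph{Step 1: rescaling at the contact point.} We claim that for each $\ell<\infty$, in probability on $\Omega^*$,
\begin{equation}\label{blow}
\sup_{s\le\ell}\big|\lambda U_{\theta+s/\lambda}-\kappa_\lambda(B_s^+)^2\big|
+\int_0^\ell\big|k_{\theta+s/\lambda}-\kappa_\lambda\one_{\{B_s\le0\}}\big|ds\longrightarrow0 .
\end{equation}
On $\Omega^*$ the interval $[\theta,\theta+\ell/\lambda]$ shrinks to $\tau^*$. By (\ref{contact}), $\sqrt\lambda\rho_\theta$ and $B_0$ have the same finite limit $(R(1+\Theta_{\tau^*})/\kappa)^{1/2}$ there. Moreover,
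$$\sqrt\lambda\,\sup_{s\le\ell}\big|X_{\theta+s/\lambda}-X_\theta-\Sigma_\theta(W_{\theta+s/\lambda}-W_\theta)\big|\longrightarrow0$$
in probability. Indeed, the drift contributes $O(\lambda^{-1/2})$, and the rescaled martingale part has bracket at most $\ell\sup_{s\le\ell}|\Sigma_{\theta+s/\lambda}-\Sigma_\theta|^2\to0$. As $\Phi$ is $C^1$ near $X_{\tau^*}$, it follows that $\sup_{s\le\ell}|\sqrt\lambda\rho_{\theta+s/\lambda}-B_s|\to0$ in probability on $\Omega^*$. Now (\ref{blow}) follows from (\ref{contact}) and the bound $\E\int_0^\ell\one_{\{|B_s|\le\varepsilon\}}ds\le2\varepsilon\sqrt\ell$.

\medskip
\emph{Step 2: the two recursions.} Let $t_0=\theta$, and let $t_1<t_2<\cdots$ be all the arrivals after $\theta$, including those beyond $T$. Put
$$s_j=\lambda(t_j-\theta),\qquad x_j=B_{s_j},\qquad e_j=\lambda(U\wedge D)_{t_j}.$$
By (\ref{lorden}), each $s_j$ is bounded in $L^q$, uniformly in $\lambda$ and $R$. For $j\ge1$, Lemma \ref{Lbound} gives $0\le e_j\le\Theta_{t_j}$. Also for $j\ge1$, given $\G_{t_j}$, the process $B_{s_j+\cdot}$ is a Brownian motion from $x_j$, and $s_{j+1}-s_j$ is an independent copy of $\zeta$. So (\ref{rec}) and (\ref{model}) give, for $j\ge1$,
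\begin{align}
e_j&=\min\Big\{\lambda U_{t_j},\ \E\Big[\int_{s_j}^{s_{j+1}}\Gamma^N_{t_j,\theta+s/\lambda}k_{\theta+s/\lambda}ds+\Gamma^N_{t_j,t_{j+1}}e_{j+1}\Big|\G_{t_j}\Big]\Big\},\label{r1}\\
\kappa_\lambda\psi(x_j)&=\min\Big\{\kappa_\lambda(x_j^+)^2,\ \E\Big[\int_{s_j}^{s_{j+1}}\kappa_\lambda\one_{\{B_s\le0\}}ds+\kappa_\lambda\psi(x_{j+1})\Big|\G_{t_j}\Big]\Big\}.\label{r2}
\end{align}
Both sides of (\ref{r1}) vanish on $\{t_j\ge T\}$. For $j\ge0$ set
\begin{align*}
\alpha_j&=|\lambda U_{t_j}-\kappa_\lambda(x_j^+)^2|,\\
\eta_j&=\int_{s_j}^{s_{j+1}}\big|\Gamma^N_{t_j,\theta+s/\lambda}k_{\theta+s/\lambda}-\kappa_\lambda\one_{\{B_s\le0\}}\big|ds+|\Gamma^N_{t_j,t_{j+1}}-1|\,e_{j+1}.
\end{align*}
By (\ref{blow}) and tightness of $s_j$, we have $\alpha_j\to0$ in probability on $\Omega^*$.

Next, $\sup_{t_j\le t\le t_{j+1}}|\Gamma^N_{t_j,t}-1|\to0$ in probability, because $a^N,b^N$ are bounded. Hence $\eta_j\to0$ in probability on all of $\Omega$. On $\Omega^*$ this uses (\ref{blow}), and off $\Omega^*$ it uses $K\equiv0$ and $\kappa_\lambda\to0$. Furthermore, $\eta_j$ is at most $1+s_{j+1}$ times a variable whose moments are all bounded in $\lambda$. Thus
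\begin{equation}\label{eta}
\eta_j\to0\quad\text{in }L^{q'}\text{ for every }1\le q'<q .
\end{equation}

\emph{Step 3: comparing the recursions.} For $j\ge1$ let $\delta_j=|e_j-\kappa_\lambda\psi(x_j)|$. Then
$$\delta_j\le\Theta_{t_j}+\|\psi\|_\infty\Theta_\theta\le c\,\Theta^* .$$
Off $\Omega^*$ we have $\theta\uparrow T$ and $\Theta_T=0$, so $\delta_j\to0$ there.

If $x_j\le0$, then $\delta_j=e_j\le\alpha_j$. If $x_j>0$, then (\ref{r1}) and (\ref{r2}) give $\delta_j\le\alpha_j+\E[\eta_j+\delta_{j+1}|\G_{t_j}]$. Consequently
$$\varepsilon_j:=\big(\delta_j-\one_{\{x_j>0\}}\E[\delta_{j+1}|\G_{t_j}]\big)^+\le\min\big\{\delta_j,\ \alpha_j+\E[\eta_j|\G_{t_j}]\big\}$$
tends to zero in probability both on and off $\Omega^*$. By domination it tends to zero in $L^1$. Iterating $n$ times,
$$\E\delta_1\le\E\big[\delta_{n+1}\one_{\{x_1>0,\dots,x_n>0\}}\big]+\sum_{j=1}^n\E\varepsilon_j ,$$
and therefore
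$$\limsup_{\lambda\uparrow\infty}\E\delta_1\le c\,\|\Theta^*\|_2\,\limsup_{\lambda\uparrow\infty}\Prob\big(\Omega^*\cap\{x_1>0,\dots,x_n>0\}\big)^{1/2}.$$
For any $y>0$ the last probability is at most
$$\Prob(\Omega^*\cap\{x_1>y\})+\Prob\Big(\min_{1\le j\le n}(x_j-x_1)>-y\Big).$$
The second term does not depend on $\lambda$, and tends to zero as $n\uparrow\infty$, since a nondegenerate symmetric walk is unbounded below. The upper limit of the first tends to zero as $y\uparrow\infty$, since $B_0$ converges on $\Omega^*$ and $s_1$ is tight. Hence $\E\delta_1\to0$. By domination, all moments of $\delta_1$ tend to zero.

\medskip
\emph{Step 4: returning to time zero.} At an arrival $T_n\le\theta$ with $T_n<T$ we have $\lambda U_{T_n}>\Theta_{T_n}\ge\lambda D_{T_n}$, that is, $Y^N_{T_n}>S_{T_n}$. So $K^N_\theta=K_\theta=0$, and Lemma \ref{Lito}(a) gives $D_0=\E[\Gamma^N_\theta D_\theta]$. Put
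$$\Psi=\int_0^{s_1}\one_{\{B_s\le0\}}ds+\psi(x_1),$$
which is bounded in $L^q$ uniformly in $\lambda$ and $R$. By (\ref{rec}) at $\sigma=\theta$, (\ref{eta}) and Step 3,
$$\big|\lambda D_0-\E[\Gamma^N_\theta\kappa_\lambda\Psi]\big|\le\E[\Gamma^N_\theta(\eta_0+\delta_1)]\longrightarrow0 .$$
By Lemma \ref{Lbound}, $\Gamma^N_\theta\kappa_\lambda\to\Gamma_{\tau^*}\kappa$ in probability, with all moments bounded. Thus
\begin{equation}\label{last}
\limsup_{\lambda\uparrow\infty}\Big|\lambda D_0-\frac{\E\zeta^2}4\mathcal C\Big|
\le\limsup_{\lambda\uparrow\infty}\E\Big[\Gamma_{\tau^*}\kappa\,\Big|\Psi-\frac{\E\zeta^2}4\Big|\Big].
\end{equation}
Since $B_0\ge\sqrt R$, the event $\{\min_{s\le s_1}B_s\le\sqrt R/2\}$ has probability at most
$$\Prob(s_1>\sqrt R)+\Prob\Big(\sup_{s\le\sqrt R}|B_s-B_0|\ge\sqrt R/2\Big)\le c/\sqrt R,$$
with $c$ independent of $R$. Off this event,
$$|\Psi-\E\zeta^2/4|\le\sup_{x\ge\sqrt R/2}|\psi(x)-\E\zeta^2/4| .$$
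By H\"older's inequality and Lemma \ref{Lwalk}, the right side of (\ref{last}) tends to zero as $R\uparrow\infty$. This proves (\ref{limit}). For exponential $\zeta$ we have $\E\zeta^2=2$, and $Y^N=Y^\lambda$ by Theorem \ref{T1}(ii). \qed

\begin{remark}
A condition on the contact is necessary. Take $d=1$, $f=0$, $\xi=0$ and $S_t=-(1+W_t)^2$. Assumption \ref{A2} holds with $g=1$, and $\mathcal C>0$. Yet $Y=Y^N=0$ for every clock. Here the contact region is the single level $\{W=-1\}$, and (\ref{contact}) fails.
\end{remark}

\section{Application II: Convergence Rate of the Hedging Process}\label{S4}

The energy estimate in Lemma \ref{Lbound} gives order $1/2$ for $Z-Z^\lambda$ in $\mathbb H^2$. The representation also bounds $D$ from below, and this turns any time regularity of $k$ into a better rate.

\begin{proposition}\label{PZ}
Let Assumption \ref{A2} hold with $g$ bounded, and set $k=0$ after $T$. Suppose that, for some $\alpha\in(0,1/2]$ and all $h>0$,
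\begin{equation}\label{kreg}
\E\int_0^T(k_t-k_{t+h})^+dt\le c\,h^\alpha .
\end{equation}
Then $\E\int_0^T|Z_t-Z_t^\lambda|^2dt\le c\,\lambda^{-1-\alpha}$ for $\lambda\ge1$.
\end{proposition}

\begin{proof}
Use an independent Poisson clock. Then $D=Y-Y^\lambda$ is $\mathbb F$-adapted, and we choose $a^N,b^N$ to be $\mathbb F$-predictable. By lack of memory, (\ref{rec}) and (\ref{upper}) give
\begin{equation}\label{two}
\int_0^\infty\lambda e^{-\lambda h}\,\E[\Gamma^N_{t,t+h}k_{t+h}|\F_t]\,dh\le\lambda D_t\le c .
\end{equation}
Apply Lemma \ref{Lito}(b) to the difference of (\ref{RBSDE}) and (\ref{PBSDE}), where $dH=(k-\lambda(D-U)^+)dt$. As $k=0$ on $\{U>0\}$, we have $D\,dH\le D(k-\lambda D)^+dt$. Taking $\gamma$ large,
$$\E\int_0^T|Z_t-Z^\lambda_t|^2dt\le\frac c\lambda\,\E\int_0^T(k_t-\lambda D_t)^+dt .$$
Now $k$ is bounded and $\E|\Gamma^N_{t,t+h}-1|\le c\sqrt h$. By (\ref{two}), Jensen's inequality and (\ref{kreg}), the last expectation is at most $c\int_0^\infty\lambda e^{-\lambda h}(h^\alpha+\sqrt h)dh\le c\lambda^{-\alpha}$.
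\end{proof}

\section{Application III: The American Put}\label{S5}

Let $dX_t=X_t(r\,dt+\nu\,dW_t)$ with $r,\nu,X_0>0$. Normalize the strike to $1$, so that $S_t=(1-X_t)^+$, $\xi=S_T$ and $f(y,z)=-ry$. Then $Y_t=P(t,X_t)$ is the American put price.

We use the following known facts. There is a nondecreasing boundary $\beta:[0,T)\to(0,1)$ such that $P(t,x)=(1-x)^+$ exactly when $x\le\beta(t)$. Above it $P$ solves the Black--Scholes equation, and $k_t=r\one_{\{X_t\le\beta(t)\}}$ \cite[Section 25]{PS}. The price $P$ is $C^1$ on $(0,T)\times(0,\infty)$ \cite{DP}, and $\beta$ is $C^1$ on $(0,T)$ \cite{BX,CC}.

\begin{proposition}\label{Pput}
If $X_0>\beta(0)$, then for the clocks of Theorem \ref{T2},
$$Y_0-Y^N_0=\frac{r\,\E\zeta^2}{4\lambda}\,\E\big[e^{-r\tau^*}\one_{\{\tau^*<T\}}\big]+o(1/\lambda).$$
For every $X_0>0$ there are $c_1,c_2>0$ such that, for all large $\lambda$,
$$c_1\lambda^{-3/4}\le\Big(\E\int_0^T|Z_t-Z_t^\lambda|^2dt\Big)^{1/2}\le c_2\lambda^{-3/4}.$$
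\end{proposition}

\begin{proof}
By Tanaka's formula, Assumption \ref{A2} holds with $g_t=r\one_{\{X_t<1\}}$. On $\{\beta(t)<x<1\}$ the function $u=P-(1-x)$ satisfies
$$u_t+\tfrac12\nu^2x^2u_{xx}+rxu_x-ru=r .$$
At the boundary $u,u_t,u_x$ vanish continuously, so $u_{xx}$ tends to $2r/(\nu\beta)^2$. By Taylor's formula, as $(s,x)\to(t,\beta(t))$ with $0<t<T$,
\begin{equation}\label{taylor}
u(s,x)=(r+o(1))\Big(\frac{(x-\beta(s))^+}{\nu\beta(t)}\Big)^2 .
\end{equation}
Thus Assumption \ref{A3} holds for the process $(t,X_t)$ and $\Phi(t,x)=x-\beta(t)$. The first claim follows from Theorem \ref{T2}.

For $t+h<T$, monotonicity of $\beta$ gives $\E(k_t-k_{t+h})^+\le r\Prob(X_t\le\beta(t)<X_{t+h})$. The density of $\log X_t$ is at most $c/\sqrt t$, and the independent increment $\log(X_{t+h}/X_t)$ has absolute mean at most $c\sqrt h$. So this probability is at most $c\sqrt{h/t}$. The times $t\ge T-h$ contribute at most $r(h\wedge T)$ to the integral in (\ref{kreg}). Hence (\ref{kreg}) holds with $\alpha=1/2$, and Proposition \ref{PZ} gives the upper bound.

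For the lower bound, let $P^\lambda$ be the classical solution of the penalized Black--Scholes equation, and put $w^\lambda=P-P^\lambda$. Then $D_t=w^\lambda(t,X_t)$ and $Z_t-Z^\lambda_t=\nu X_t\partial_xw^\lambda(t,X_t)$. Here $\Xi\le1$ in (\ref{upper}), so $\lambda w^\lambda\le r$.

Fix $t\in(0,T)$ and $x\le0$, and start $X$ at time $t$ from $x_\lambda=\beta(t)(1+\nu x/\sqrt\lambda)$. The process $\sqrt\lambda(X_{t+s/\lambda}-\beta(t+s/\lambda))/(\nu\beta(t))$ converges in law to a Brownian motion from $x$. With $\zeta$ exponential, (\ref{rec}) and (\ref{taylor}) give
\begin{align*}
\liminf_{\lambda\uparrow\infty}\lambda w^\lambda(t,x_\lambda)&\ge r\,\E_x\int_0^\zeta\one_{\{B_s\le0\}}ds,\\
\limsup_{\lambda\uparrow\infty}\lambda w^\lambda(t,\beta(t))&\le r\Big(\frac12+\E_0\big[(B_\zeta^+)^2\wedge1\big]\Big).
\end{align*}
The first bound tends to $r$ as $x\downarrow-\infty$. The second is strictly less than $r$, because $\E_0(B_\zeta^+)^2=1/2$. So, for a suitable fixed $x$ and all large $\lambda$, $w^\lambda(t,\cdot)$ changes by at least $c/\lambda$ over $[x_\lambda,\beta(t)]$, with $c>0$. This interval has length $O(\lambda^{-1/2})$, and the density of $X_t$ is continuous and positive at $\beta(t)$. The Cauchy--Schwarz inequality gives
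$$\liminf_{\lambda\uparrow\infty}\lambda^{3/2}\,\E|\nu X_t\partial_xw^\lambda(t,X_t)|^2>0 .$$
Integrating over $t$ and using Fatou's lemma completes the proof.
\end{proof}

\section{Conclusion}\label{S6}

Every clock has its own penalized equation, and for renewal clocks the leading error is a product of two factors. One is $\mathcal C$, which depends only on the reflected BSDE. The other is $\E T_1^2/(4\E T_1)$, which depends only on the clock.

Table \ref{tab} lists four cases. In the last two, each point of a grid of mesh $h$ is kept independently with probability $p$, so that $A_t=p\lfloor t/h\rfloor$ for $t<T$. At a grid point, (\ref{ABSDE}) reads $y_{t-}=y_t+p(S_t-y_t)^+$. For $p=\lambda h$ this is the explicit penalty step. For $p=\lambda h/(1+\lambda h)$ it is the implicit step $y_{t-}=y_t+\lambda h(S_t-y_{t-})^+$. The waiting times are geometric, and Theorem \ref{T2} gives the factor $(2-p)h/(4p)$ as $h\downarrow0$ with $p$ fixed.

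\begin{table}[htb]\small\centering
\caption{Clocks, equations and leading errors under Assumptions \ref{A2} and \ref{A3}}\label{tab}
\medskip
\begin{tabular}{lll}
\hline\hline
Clock & Equation (\ref{ABSDE}) & Leading term of $Y_0-Y_0^N$\\
\hline
Poisson, intensity $\lambda$ & penalized BSDE & $\mathcal C/(2\lambda)$\\
Grid, mesh $h$ & discretely reflected BSDE & $\mathcal Ch/4$\\
Thinned grid, $p=\lambda h\le1$ & explicit penalty step & $\mathcal C\,(1/(2\lambda)-h/4)$\\
Thinned grid, $p=\lambda h/(1+\lambda h)$ & implicit penalty step & $\mathcal C\,(1/(2\lambda)+h/4)$\\
\hline
\end{tabular}
\end{table}

Theorem \ref{T1} needs no regularity of the obstacle. Theorem \ref{T2} needs regular contact, which we have verified for the put and which must be checked separately in other models. It does not cover singular contact points or concave kinks of the obstacle.

\small
\begin{thebibliography}{99}

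\bibitem{BX} Bayraktar, E. and Xing, H., Analysis of the optimal exercise boundary of American options for jump diffusions, {\it SIAM J. Math. Anal.}, 41, (2009), 825--860.

\bibitem{BC} Bouchard, B. and Chassagneux, J.-F., Discrete-time approximation for continuously and discretely reflected BSDEs, {\it Stochastic Process. Appl.}, 118, (2008), 2269--2293.

\bibitem{CC} Chen, X. and Chadam, J., A mathematical analysis of the optimal exercise boundary for American put options, {\it SIAM J. Math. Anal.}, 38, (2007), 1613--1641.

\bibitem{Chernoff} Chernoff, H., Sequential tests for the mean of a normal distribution IV (discrete case), {\it Ann. Math. Statist.}, 36, (1965), 55--68.

\bibitem{DP} De Angelis, T. and Peskir, G., Global $C^1$ regularity of the value function in optimal stopping problems, {\it Ann. Appl. Probab.}, 30, (2020), 1007--1031.

\bibitem{DW02} Dupuis, P. and Wang, H., Optimal stopping with random intervention times, {\it Adv. in Appl. Probab.}, 34, (2002), 141--157.

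\bibitem{DW05} Dupuis, P. and Wang, H., On the convergence from discrete to continuous time in an optimal stopping problem, {\it Ann. Appl. Probab.}, 15, (2005), 1339--1366.

\bibitem{EK} El Karoui, N., Kapoudjian, C., Pardoux, E., Peng, S. and Quenez, M. C., Reflected solutions of backward SDEs, and related obstacle problems for PDEs, {\it Ann. Probab.}, 25, (1997), 702--737.

\bibitem{Feller} Feller, W., {\it An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd edition, Wiley, (1971).

\bibitem{GW} Gobet, E. and Wang, W., Improved convergence rate for reflected BSDEs by penalization method, hal-04020304, (2023).

\bibitem{GQY} Grigorova, M., Quenez, M. C. and Yuan, P., Optimal stopping: Bermudan strategies meet non-linear evaluations, arXiv:2301.11102, (2023).

\bibitem{Hogan} Hogan, M., Comments on a problem of Chernoff and Petkau, {\it Ann. Probab.}, 14, (1986), 1058--1063.

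\bibitem{H} Howison, S., A matched asymptotic expansions approach to continuity corrections for discretely sampled options. Part 2: Bermudan options, {\it Appl. Math. Finance}, 14, (2007), 91--104.

\bibitem{HRW} Howison, S., Reisinger, C. and Witte, J. H., The effect of nonsmooth payoffs on the penalty approximation of American options, {\it SIAM J. Financial Math.}, 4, (2013), 539--574.

\bibitem{IW} Ikeda, N. and Watanabe, S., {\it Stochastic Differential Equations and Diffusion Processes}, 2nd edition, North-Holland, (1989).

\bibitem{JLZ} Jia, G., Luo, P. and Zhu, M., A note on convergence rate for reflected BSDEs with quadratic generators by penalization method, arXiv:2605.25719, (2026).

\bibitem{LYA} Lai, T. L., Yao, Y.-C. and AitSahlia, F., Corrected random walk approximations to free boundary problems in optimal stopping, {\it Adv. in Appl. Probab.}, 39, (2007), 753--775.

\bibitem{LLR} Li, L., Liu, R. and Rutkowski, M., Well-posedness and penalization schemes for generalized BSDEs and reflected generalized BSDEs, arXiv:2212.12854, (2022).

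\bibitem{Liang} Liang, G., Stochastic control representations for penalized backward stochastic differential equations, {\it SIAM J. Control Optim.}, 53, (2015), 1440--1463; arXiv:1302.0480.

\bibitem{LWWX} Liang, G., Wei, W., Wu, Z. and Xu, Z., Recursive optimal stopping with Poisson stopping constraints, arXiv:2407.17975, (2024).

\bibitem{Lorden} Lorden, G., On excess over the boundary, {\it Ann. Math. Statist.}, 41, (1970), 520--527.

\bibitem{MR} Menaldi, J. L. and Robin, M., On some optimal stopping problems with constraint, {\it SIAM J. Control Optim.}, 54, (2016), 2650--2671.

\bibitem{Neveu} Neveu, J., {\it Discrete-Parameter Martingales}, North-Holland, (1975).

\bibitem{PS} Peskir, G. and Shiryaev, A., {\it Optimal Stopping and Free-Boundary Problems}, Birkh\"auser, (2006).

\bibitem{Siegmund} Siegmund, D., Corrected diffusion approximations in certain random walk problems, {\it Adv. in Appl. Probab.}, 11, (1979), 701--719.

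\end{thebibliography}
\end{document}
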